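\documentclass[11pt]{article}

\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\setlist{nosep,leftmargin=2em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ztwo}{\mathbb Z/2}

\title{A Short Proof of the Seifert Dichotomy\\ for $\Ztwo$-Harmonic One-Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a rational homology $3$-sphere, Seifert fibered over
$S^2(\alpha_1,\ldots,\alpha_r)$ and equipped with a connection metric.
Sun proved by an adiabatic limit that $Y$ has no nonzero $\Ztwo$-harmonic
one-form if $r\le3$ and the fibers are short enough.  We give an elementary
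proof that works for every fiber length.  By the maximum principle, a
$\Ztwo$-harmonic one-form annihilates the generator of the circle action.
It therefore determines a quadratic differential on the sphere with at most
$r$ poles, all simple, and this forces $r\ge4$.  The same argument identifies
all $\Ztwo$-harmonic one-forms when $r\ge4$.
\end{abstract}

\section{Introduction}

A $\Ztwo$-harmonic one-form is, off its zero set, a harmonic one-form that is
defined only up to sign.  Taubes introduced these forms to describe limits of
divergent sequences of flat $\mathrm{PSL}_2(\mathbb C)$
connections~\cite{TaubesPSL}.  Because of the sign ambiguity, they can exist
on manifolds with $b_1=0$.  He--Wentworth--Zhang show that a closed oriented
three-manifold has one for every metric if it is reducible or
Haken~\cite[Corollary~1.4]{HWZ}.  Chen--He show that every closed connected
oriented three-manifold has one for some metric~\cite[Theorem~1.5]{ChenHe}.
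A nonexistence theorem must therefore restrict both the topology and the
metric.

On Seifert manifolds, Haydys--Mazzeo--Takahashi~\cite{HMT} and
He--Parker~\cite[Proposition~1.13]{HeParker} obtain circle-invariant examples
from quadratic differentials on the base.  Over a sphere, their construction
needs at least four cone points.  Sun~\cite[Theorem~1.1]{Sun} proves that a
rational homology sphere fibered over a sphere with at most three cone points
has no $\Ztwo$-harmonic one-form at all, for connection metrics with
sufficiently short fibers.  The difficulty is to exclude forms that are not
invariant, and Sun does so by collapsing the fibers.  We show that every form
is invariant to begin with, so that no limit is needed.

\paragraph{Geometric setup.}
Our setting is that of~\cite{Sun}.  The circle
$S^1=\mathbb R/(2\pi\mathbb Z)$ acts on a closed connected oriented
three-manifold $Y$, effectively and with finite stabilizers.  We denote the
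action by $a_t$, its generating vector field by $\xi$, and the projection to
the orbit space by
\[
  \pi:Y\longrightarrow B=S^2(\alpha_1,\ldots,\alpha_r).
\]
The notation means that $B$ is an oriented orbifold, that its underlying
surface $|B|$ is a sphere, and that its singular points are cone points
$p_1,\ldots,p_r$ of orders $\alpha_i\ge2$.  Given a smooth orbifold metric $h$
on $B$, an invariant one-form $\eta$ on $Y$ with $\eta(\xi)=1$, and a number
$\varepsilon>0$, the associated \emph{connection metric} is
\[
  g_\varepsilon=\pi^*h+\varepsilon^2\eta^2.
\]
It is $S^1$-invariant, so $\xi$ is a Killing field.

\begin{theorem}[Main theorem]\label{thm:main}
In this setting, assume that $Y$ is a rational homology sphere and that
$r\le3$.  Then for all $h$ and $\eta$, and for every $\varepsilon>0$, there is
no nonzero $\Ztwo$-harmonic one-form on $(Y,g_\varepsilon)$.
\end{theorem}

Sun's theorem is the same assertion for
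$0<\varepsilon<\varepsilon_0(\pi,h,\eta)$.  The other half of his dichotomy,
existence for every metric when $r\ge4$, is a consequence of~\cite{HWZ};
see~\cite[Proposition~1.2]{Sun}.  For connection metrics, our argument adds a
classification.  The metric $h$ makes $|B|$ a Riemann surface.  Let
$\mathcal Q$ be the space of meromorphic quadratic differentials on $|B|$
whose poles are simple and lie in $\{p_1,\ldots,p_r\}$.

\begin{theorem}\label{thm:classification}
Let $Y$ be a rational homology sphere as above, with $r$ and $\varepsilon>0$
arbitrary.  Every nonzero $\Ztwo$-harmonic one-form on $(Y,g_\varepsilon)$ is
$S^1$-invariant and equals $\pi^*(\operatorname{Re}\sqrt q)$ for some nonzero
$q\in\mathcal Q$.
\end{theorem}

The equality is one of two-valued forms over $B\setminus\{p_1,\ldots,p_r\}$,
and it determines the form everywhere by continuity.  Thus, for $r\ge4$, the
pullback construction of~\cite{HeParker} and~\cite[Section~2.1]{Sun} already
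gives all the forms.

Sun also treats nonorientable bases, by applying his main theorem on a double
cover~\cite[Section~3.4]{Sun}.  Using Theorem~\ref{thm:main} in that deduction
removes the restriction on $\varepsilon$ from~\cite[Proposition~1.4(ii)]{Sun}
as well.

\paragraph{Relation to earlier arguments.}
The proof in~\cite{Sun} uses uniform Weitzenb\"ock estimates, a uniform
version of Taubes's frequency-function regularity theory~\cite{TaubesZero},
compactness for two-valued Sobolev sections, Zhang's rectifiability
theorem~\cite{Zhang}, and a spectral gap for flat line bundles.  We use none
of these, and we need no regularity of the zero set.

Two classical ideas take their place.  The first is Bochner's theorem that, on
a closed manifold, a harmonic one-form has constant pairing with a Killing
field~\cite{Bochner}; see also~\cite[Theorem~II]{Yano}.  Our main observation
is that the maximum principle proof of this theorem applies to
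$\Ztwo$-harmonic one-forms.  The pairing involves no derivative of the form,
so it tends to zero at the zero set, and a positive maximum can occur only
where the form is smooth.  The second is Rad\'o's removability
theorem~\cite{Rado}, whose short proof we recall.

The remaining ingredients are known.  The passage from two-valued harmonic
one-forms on a surface to quadratic differentials appears
in~\cite[Example~3.2]{HWZ}.  The count of poles at cone points is the one that
Sun applies to his limiting form~\cite[Lemma~2.1]{Sun}.

\paragraph{Disclosure of AI usage.}
This paper was written by an AI model.  It has not been checked by a human
referee or by a proof assistant.

\section{Definitions and the main proof strategy}

\subsection{Branches and Seifert charts}

We use the definition in~\cite[Section~2.1]{Sun}.  A nonzero
\emph{$\Ztwo$-harmonic one-form} $(Z,I,v)$ on a closed Riemannian
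three-manifold $(M,g)$ consists of a closed set $Z\ne M$, a flat Euclidean
real line bundle $I$ over $M\setminus Z$, and a smooth $I$-valued one-form $v$
on $M\setminus Z$, subject to three conditions:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $d_Iv=0$ and $d_I^*v=0$;
\item $|v|$ is positive on $M\setminus Z$, and its extension by zero is
  continuous on $M$;
\item $v$ and $\nabla v$ are square-integrable, and for some $\delta>0$ one has
  $\int_{B_\rho(x)}|v|^2=O(\rho^{3+\delta})$ uniformly in $x\in Z$.
\end{enumerate}
Only (i) and (ii) will be used.  On a small ball in $M\setminus Z$, a parallel
unit section of $I$ turns $v$ into an ordinary one-form, unique up to sign,
which we call a \emph{branch} of $v$.  By (i), a branch is $du$ for a real
harmonic function $u$.

We also need the standard local model of the fibration.  Let $p\in B$ have
order $\alpha$, where $\alpha=1$ if $p$ is not a cone point, and put
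$\zeta=e^{2\pi i/\alpha}$.  A neighborhood of $p$ has the form
$D/(\mathbb Z/\alpha)$ for a disk $D$.  Its preimage in $Y$ has an
$\alpha$-fold cover $D\times S^1$, called a \emph{Seifert chart}, on which
\begin{equation}\label{eq:chart}
  \xi=\partial_t,\qquad g_\varepsilon=h+\varepsilon^2(dt+A)^2
\end{equation}
for a one-form $A$ on $D$.  Choose an oriented conformal identification of
$(D,h)$ with the unit disk that sends the point over $p$ to $0$, and call the
coordinate $z$.  By the Schwarz lemma, $\mathbb Z/\alpha$ acts by rotations in
$z$.  The deck group of the chart is then generated by a map
$(z,t)\mapsto(\zeta z,t+t_0)$.  The functions $w=z^\alpha$ are the holomorphic
coordinates of the Riemann surface $|B|$.

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:classification}}

Both theorems follow from two propositions, whose proofs occupy
Section~\ref{sec:proofs}.  The first has nothing to do with the fibration.

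\begin{proposition}\label{prop:killing}
Let $(M,g)$ be a closed connected Riemannian three-manifold with $b_1(M)=0$,
and let $\xi$ be a Killing field on $M$.  Then every $\Ztwo$-harmonic one-form
$(Z,I,v)$ satisfies $v(\xi)=0$ on $M\setminus Z$.
\end{proposition}

The second converts this vanishing into complex analysis on the base.

\begin{proposition}\label{prop:descent}
Let $(Z,I,v)$ be a nonzero $\Ztwo$-harmonic one-form on $(Y,g_\varepsilon)$
with $v(\xi)=0$.  Then $v$ is $S^1$-invariant as a two-valued form, and
$v=\pi^*(\operatorname{Re}\sqrt q)$ for some nonzero $q\in\mathcal Q$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:classification}]
Let $v$ be a nonzero $\Ztwo$-harmonic one-form on $(Y,g_\varepsilon)$.  Since
$b_1(Y)=0$ and $\xi$ is Killing, Proposition~\ref{prop:killing} gives
$v(\xi)=0$.  Proposition~\ref{prop:descent} now gives a nonzero
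$q\in\mathcal Q$ and proves Theorem~\ref{thm:classification}.

The square of the canonical bundle of a sphere has degree $-4$, so $q$ has at
least four poles, counted with multiplicity.  Its poles are simple and lie
among $p_1,\ldots,p_r$.  Hence $r\ge4$, which proves Theorem~\ref{thm:main}.
\end{proof}

\section{Proofs of two propositions}\label{sec:proofs}

\subsection{The proof of Proposition~\ref{prop:killing}}

\begin{proof}
Let $du$ be a branch of $v$.  The flow of $\xi$ consists of isometries, so
$\xi$ commutes with the Laplacian.  Hence $du(\xi)=\xi u$ is a harmonic
function.

The function $f=|v(\xi)|$ does not depend on the branch.  Set $f=0$ on $Z$.
Since $f\le|\xi|\,|v|$, condition (ii) shows that $f$ is continuous on $M$.
Suppose that its maximum $c$ is positive.  The set $\{f=c\}$ is closed,
nonempty, and disjoint from $Z$.  Near any of its points we may choose the
branch with $\xi u>0$.  There $f=\xi u$ is harmonic and has an interior
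maximum, so it is locally constant by the strong maximum principle.  Thus
$\{f=c\}$ is also open, and $f\equiv c$ on $M$.

It follows that $Z=\varnothing$, and that near each point exactly one branch
takes the value $c$ on $\xi$.  These branches fit together into an ordinary
closed one-form on $M$ with no zeros.  This form is exact because $b_1(M)=0$,
so it vanishes where a primitive attains its maximum.  This contradiction
shows that $f\equiv0$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:descent}}

The zero set will be handled by the following classical
result~\cite{Rado}; see also~\cite[Theorem~12.14]{Rudin}.  For completeness we
include the usual potential-theoretic proof.

\begin{lemma}[Rad\'o]\label{lem:rado}
A continuous function $\varphi$ on an open subset of $\mathbb C$ that is
holomorphic on $\{\varphi\ne0\}$ is holomorphic everywhere.
\end{lemma}

\begin{proof}
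We may work on a closed disk $\overline D$ and assume that $|\varphi|\le1$ and
that $\Omega=\{z\in D:\varphi(z)\ne0\}$ is nonempty.  Let $P$ be the harmonic
extension of $\varphi|_{\partial D}$.  For $\theta\in\mathbb R$ and $\delta>0$,
the function
\[
  \operatorname{Re}\bigl(e^{i\theta}(\varphi-P)\bigr)+\delta\log|\varphi|
\]
is harmonic on $\Omega$ and has upper limit at most $0$ at every point of
$\partial\Omega$.  It is therefore nonpositive.  Letting $\delta\to0$ and
varying $\theta$ gives $\varphi=P$ on $\Omega$.  The antiholomorphic function
$\partial_{\bar z}P$ then vanishes on $\Omega$, hence on $D$.  So $P$ is
holomorphic and not identically zero, and $D\setminus P^{-1}(0)$ is connected.
By continuity, $\Omega$ is both open and closed in this set, so the two
coincide.  Thus $\varphi=P$ on $D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
The symmetric tensor $T=v\otimes v$ is single-valued.  Extended by zero over
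$Z$, it is continuous on $Y$, and $T(\xi,\cdot)=0$.

\emph{(i) Invariance.}
Every branch satisfies $\mathcal L_\xi\,du=d(\xi u)=0$, so $\mathcal L_\xi T=0$
on $Y\setminus Z$.  For fixed $y\in Y$, the path $t\mapsto(a_t^*T)_y$ is
therefore continuous, and locally constant wherever it is nonzero.  Each of
its nonzero level sets is open and closed in $\mathbb R$, so the path is
constant.  Hence $T$ is $S^1$-invariant, and so are $Z$ and the two-valued
form $v$.

Consequently $T=\pi^*\tau$ for a continuous symmetric tensor $\tau$ on the
orbifold $B$.  In a Seifert chart, $\tau$ is a continuous tensor on $D$ that is
invariant under $z\mapsto\zeta z$.  Let $q$ be four times its $(2,0)$-part:
\[
  q=\varphi(z)\,dz^2,\qquad \varphi=4\tau(\partial_z,\partial_z).
\]
This definition does not depend on the conformal coordinate, and $\varphi$ is
continuous on $D$.

\emph{(ii) Holomorphicity.}
Work in a Seifert chart, near a point that does not lie over $Z$, and take a
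branch $du$.  Since $\partial_tu=0$, the function $u$ depends only on $z$, and
\begin{equation}\label{eq:square}
  \varphi=(2\partial_zu)^2,\qquad
  du=\operatorname{Re}(2\partial_zu\,dz)=\pm\operatorname{Re}\sqrt q.
\end{equation}
In particular, $\varphi$ vanishes exactly where $\tau$ does.
By~\eqref{eq:chart}, the Hodge stars of $g_\varepsilon$ and $h$ are related, up
to a sign fixed by the orientations, by
$*du=\varepsilon\,(*_hdu)\wedge(dt+A)$.  The form $(*_hdu)\wedge dA$ is a
three-form on a surface, so it is zero.  Hence
\[
  0=d{*du}=\varepsilon\,(d{*_hdu})\wedge(dt+A).
\]
Thus $u$ is harmonic for $h$, and $\partial_zu$ is holomorphic.
By~\eqref{eq:square}, $\varphi$ is holomorphic wherever it is nonzero.
Lemma~\ref{lem:rado} shows that it is holomorphic on all of $D$.

\emph{(iii) The cone points.}
By step (ii), $q$ is holomorphic on $|B|\setminus\{p_1,\ldots,p_r\}$.  At a cone
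point of order $\alpha\ge2$, the invariance of $\tau$ gives
$\zeta^2\varphi(\zeta z)=\varphi(z)$.  The Taylor series of $\varphi$ therefore
contains only powers $z^k$ with $k\equiv-2\pmod\alpha$.  So
$\varphi(z)=z^{\alpha-2}H(z^\alpha)$ with $H$ holomorphic, and in the
coordinate $w=z^\alpha$,
\[
  q=\frac{H(w)}{\alpha^2w}\,dw^2.
\]
The pole is at most simple, so $q\in\mathcal Q$.  Finally, \eqref{eq:square}
shows that $v=\pi^*(\operatorname{Re}\sqrt q)$, and $q\ne0$ because $Z\ne Y$.
\end{proof}

\end{document}
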